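\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{notation}{Notation and definitions}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\sO}{\mathscr O}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sW}{\mathscr W}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
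\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Reductive structures on jet bundles]{Reductive structures on jet bundles: a characterization of projective spaces and contact Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A reduction of the structure group of a natural vector bundle is a severe constraint on a projective manifold. In this paper we find all polarized manifolds $(X,\sL)$ whose first jet bundle $J^1\sL$ can be reduced to a reductive group that does not contain the special linear group (Theorem~\ref{main}). We call such a reduction a \emph{special structure}. Nontrivial direct sum and tensor product decompositions are examples, and so are nondegenerate quadratic forms with values in a line bundle.

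For the tangent bundle, the basic result is due to Hwang and Mok.

\begin{thm*}[\cite{HM}]
Let $X$ be a uniruled complex projective manifold of dimension $n$. If $T_X$ admits a reduction to a connected reductive group $G\subsetneq\GL_n$ acting irreducibly on $\bC^n$, then $X$ is an irreducible Hermitian symmetric space of compact type and of rank at least two.
\end{thm*}

Neither uniruledness nor irreducibility can be dropped, as abelian varieties and products show.

Jet bundles have been understood at two extremes. The first is that of the smallest groups. Sommese \cite{Som} described the trivial jet bundles, and Di~Rocco and Sommese \cite{DRS} the projectively trivial ones. For ample $\sL$ these occur only on $\bP^n$. The second is that of a K\"ahler--Einstein Fano manifold polarized by $-K_X$. There $J^1\sL$ is Hermite--Einstein \cite{Tian}, and the question is governed by the holonomy of a Ricci-flat K\"ahler cone. By the theorems of Gallot \cite{Gal} and Berger \cite{Ber}, the restricted holonomy group is trivial, compact symplectic, or the full special unitary group.

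This raises the question whether the same short list is valid for every polarized manifold, when no Einstein metric is available and $X$ need not be Fano. We do not know of a place where the question is posed in this generality. The answer is affirmative. Recall that a \emph{contact structure} on a manifold $X$ of dimension $2k+1$ is a form $\theta\in H^0(X,\Omega_X\otimes\sM)$, with $\sM$ a line bundle, such that $\theta\wedge(d\theta)^k$ vanishes nowhere.

\begin{thm}\label{main}
Let $\sL$ be an ample line bundle on a complex projective manifold $X$ of dimension $n\geq1$. Then $J^1\sL$ admits a special structure if and only if
\begin{enumerate}
\item $X\simeq\bP^n$, or
\item $X$ is a Fano manifold with a contact structure, and $c_1(\sL)$ is proportional to $c_1(X)$.
\end{enumerate}
If $X\not\simeq\bP^n$, then the group $G$ of any special structure satisfies $\Symp_{n+1}\subseteq G\subseteq\GSp_{n+1}$, up to conjugation.
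\end{thm}

No assumption is made on the Kodaira dimension or the Picard number of $X$, and $G$ may be disconnected or act reducibly. For instance, if $X\not\simeq\bP^n$, then $J^1\sL$ is neither a direct sum nor a tensor product of bundles of smaller rank, and it has no nondegenerate twisted quadratic form. Homogeneity of contact Fano manifolds has recently been announced \cite{OAIcontact,HLW}. We shall not use it.

Theorem~\ref{main} can be read as a statement about the singularity of the cone
$$C(X,\sL)=\Spec\bigoplus_{m\geq0}H^0(X,\sL^m)$$
at its vertex. The dual of $J^1\sL$ pulls back to the tangent bundle of the punctured cone, so the theorem classifies the cones with a $\bC^*$-invariant special structure. Invariance turns out to be unnecessary.

\begin{thm}\label{cones}
For $(X,\sL)$ as above, the following are equivalent.
\begin{enumerate}
\item The tangent bundle of some punctured analytic neighborhood of the vertex of $C(X,\sL)$ admits a special structure.
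\item Some Schur power of $J^1\sL$ is decomposable.
\item $(X,\sL)$ is one of the pairs listed in Theorem~\ref{main}.
\end{enumerate}
\end{thm}

The case of the trivial group in (1) is covered by Hochster's solution of the graded Lipman--Zariski conjecture \cite{Hoc}. Without a grading, a counterexample to that conjecture has been announced in \cite{OAILZ}. Our arguments need $X$ to be smooth, and we leave open the case of weighted cones.

To prove Theorem~\ref{main}, we replace $J^1\sL$ by the Atiyah algebra $\sA=(J^1\sL)^*\otimes\sL$. It has a canonical nowhere vanishing section $e$, the Euler field of the cone. Given a reduction of $\sA$ to $G\subseteq\GL(V)$, the value $e(x)$ determines a $G$-orbit in $\bP(V)$. Ampleness of $\sL$ limits how often this orbit can be small: for every closed $G$-stable set $O\subseteq\bP(V)$, the points $x$ whose orbit lies in $O$ form a set of dimension at most $\dim O$.

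We use this estimate twice. If $G$ is not transitive on $\bP(V)$, it shows that the components of $e^2$ give new sections of $S^2\sA$. These force $X$ to be uniruled, and then to contain a dense open subset that is a projective space bundle. A second application of the estimate, to a closed orbit, shows that the base of this bundle is a point. If $G$ is transitive, then $\sA$ has a twisted symplectic form, from which we produce a contact structure.

Section~\ref{sec:curves} describes $\sA$ along minimal rational curves. The dimension estimate is proved in Section~\ref{sec:euler}, and two facts on closed orbits in Section~\ref{sec:orbits}. Section~\ref{sec:sections} treats sections of $S^2\sA$ and settles the intransitive case. The proofs of Theorems~\ref{main} and~\ref{cones} are completed in Section~\ref{sec:proof}.

\begin{notation}
All varieties are defined over $\bC$. From now on $X$ is a connected projective manifold of dimension $n\geq1$, $\sL$ is an ample line bundle on $X$, and $V=\bC^{n+1}$. The symbols $\bP(V)$ and $\bP(\sE)$ denote spaces of one-dimensional subspaces.

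For an algebraic subgroup $G\subseteq\GL(V)$, a \emph{$G$-structure} on a vector bundle $\sE$ of rank $n+1$ is a holomorphic principal $G$-bundle $P$ with an isomorphism $\sE\simeq P\times^GV$. Over $X$ it is algebraic by GAGA. It is \emph{special} if $G$ is reductive and does not contain $\SL(V)$. Adjoining the scalars to $G$ preserves this condition. Hence the existence of a special structure is unaffected by dualizing $\sE$ or twisting it by a line bundle. A \emph{Schur power} of $\sE$ is the bundle $W(\sE)$ associated to an irreducible representation $W$ of $\GL(V)$.
\end{notation}

\section{The Atiyah algebra along minimal rational curves}\label{sec:curves}

Let $q:U\to X$ be the complement of the zero section in the total space of $\sL^{-1}$. Thus $U$ is the cone $C(X,\sL)$ with its vertex removed. The Atiyah algebra $\sA=\sA_\sL$ is the sheaf on $X$ of $\bC^*$-invariant vector fields on $U$. We have $T_U\simeq q^*\sA$ and $J^1\sL\simeq\sA^*\otimes\sL$, and there is an exact sequence
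\begin{equation}\label{atiyah}
0\to\sO_X\xrightarrow{\ e\ }\sA\xrightarrow{\ \varrho\ }T_X\to0 .
\end{equation}
Its extension class $\alpha\in H^1(X,\Omega_X)$ is a nonzero multiple of $c_1(\sL)$ \cite{Ati}. In particular, ample line bundles with proportional first Chern classes have Atiyah algebras that are isomorphic as vector bundles. For $X=\bP^n$, the sequence \eqref{atiyah} is isomorphic to the Euler sequence.

A nonconstant morphism $f:\bP^1\to X$ is \emph{standard} if
$$f^*T_X\simeq\sO(2)\oplus\sO(1)^{\oplus d}\oplus\sO^{\oplus n-d-1}$$
for some $d\geq0$. We then write $f^*T_X^+$ for the sum of the factors of positive degree, and $f^*\sA^+$ for its inverse image in $f^*\sA$.

\begin{lemma}\label{splitting}
If $f$ is standard, then $f^*\sA\simeq\sO(1)^{\oplus d+2}\oplus\sO^{\oplus n-d-1}$, and the first summand is $f^*\sA^+$.
\end{lemma}

\begin{proof}
The differential of $f$ identifies $T_{\bP^1}$ with the factor $\sO(2)$. Over this factor, the pullback of \eqref{atiyah} is the Atiyah sequence of $f^*\sL$, whose middle term is $\sO(1)^{\oplus2}$. Over the other factors it splits, since $H^1(\bP^1,\sO(-1))=H^1(\bP^1,\sO)=0$.
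\end{proof}

Suppose that $X$ is uniruled. Then it has a \emph{minimal covering family} $H$ of rational curves. This is a component of the space of rational curves whose members dominate $X$, and whose members through a general point form a proper family. A general $[f]\in H$ is standard \cite[IV.2.9]{Kol}. We need the following criterion of Araujo, Druel and Kov\'acs, which builds on \cite{AW,Ara,Hwa}.

\begin{prop}[{\cite[Proposition 2.7 and its proof]{ADK}}]\label{bundle}
Let $H$ be a minimal covering family of rational curves on $X$, and $\sD\subseteq T_X$ a nonzero subsheaf. Assume that the image of $f^*\sD\to f^*T_X$ lies in $f^*T_X^+$ for general $[f]\in H$. Then some dense open subset $X^\circ\subseteq X$ has the structure of a $\bP^r$-bundle $\pi:X^\circ\to Y^\circ$ over a smooth variety, with $r\geq1$.
\end{prop}

\begin{rem}
The statement in \cite{ADK} assumes that $f^*\sD$ is ample. As the proof there points out, this is used only through the inclusion in $f^*T_X^+$. The inclusion makes every component of the variety of minimal rational tangents at a general point a linear space containing the directions of $\sD$ \cite[Proposition 4.1]{Ara}. Distinct linear components are disjoint \cite[Proposition 2.2]{Hwa}, so there is only one. The bundle structure then comes from \cite{Ara}; see \cite[Theorem 2.6]{ADK}.
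\end{rem}

\section{The position of the Euler field}\label{sec:euler}

In this section $G\subseteq\GL(V)$ is reductive and $P\to X$ is a $G$-structure on $\sA$. The section $e$ corresponds to an equivariant morphism $P\to V\setminus\{0\}$. We denote the induced morphism by $s:P\to\bP(V)$. If $O\subseteq\bP(V)$ is closed and $G$-stable, then $s^{-1}(O)$ is the inverse image of a closed subset $X_O\subseteq X$.

\begin{thm}\label{dimension}
For every nonempty closed $G$-stable subset $O\subseteq\bP(V)$, we have $\dim X_O\leq\dim O$.
\end{thm}

\begin{proof}
Give $O$ its reduced structure, and consider on it the tautological sequence of $G$-equivariant bundles
\begin{equation}\label{taut}
0\to\sO_O(-1)\to V\otimes\sO_O\to\sQ\to0 .
\end{equation}
Set $\sF=\sQ^*\otimes\sO_O(-1)$. The sequence has a class $\eta\in H^1_G(O,\sF)$ in equivariant sheaf cohomology, that is, in the cohomology of the quotient stack $[O/G]$. Taking $G$-invariants is exact because $G$ is reductive. Therefore
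$$H^k_G(O,\wedge^k\sF)=H^k(O,\wedge^k\sF)^G=0\qquad\text{for }k>\dim O,$$
and the cup power $\eta^k$ vanishes in this range.

Suppose that $X_O$ contains a closed subvariety of dimension $k>\dim O$, and let $g:Z\to X$ be a projective resolution of it. The morphism $s$ induces an equivariant morphism $P_Z=P\times_XZ\to O$. By the definition of $s$, the pullbacks of \eqref{taut} and \eqref{atiyah} to $P_Z$ agree as sequences of equivariant bundles. Equivariant cohomology on $P_Z$ is ordinary cohomology on $Z$. So $\eta$ pulls back to $g^*\alpha\in H^1(Z,g^*\Omega_X)$, and $(g^*\alpha)^k=0$ in $H^k(Z,g^*\Omega_X^k)$.

The image of this class in $H^k(Z,\Omega_Z^k)$ is a nonzero multiple of $c_1(g^*\sL)^k$. The latter has positive degree, since $\sL$ is ample and $g$ is birational onto its image. This is a contradiction.
\end{proof}

\begin{cor}\label{newsection}
If $S^2V$ is a reducible representation of $G$, then $S^2\sA$ has an endomorphism $p$ such that $p(e^2)\notin\bC e^2$.
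\end{cor}

\begin{proof}
Choose a $G$-equivariant projector of $S^2V$ other than $0$ and $1$. We write $p$ both for it and for the induced endomorphism of $S^2\sA$. Suppose that $p(e^2)=ce^2$ with $c\in\bC$. The set
$$O=\{[v]\in\bP(V)\mid p(v^2)=cv^2\}$$
is closed and $G$-stable, and $X_O=X$. By Theorem~\ref{dimension}, $O=\bP(V)$. Since the squares span $S^2V$, the projector $p$ is a scalar, contrary to its choice.
\end{proof}

\section{Closed orbits in projective space}\label{sec:orbits}

Here $G\subseteq\GL(V)$ is connected and reductive, with Lie algebra $\g$. We call $G$ \emph{transitive} if it acts transitively on $\bP(V)$. Fix a decomposition $V=V_1\oplus\dots\oplus V_l$ into irreducible representations, and let $O_i$ be the unique closed orbit in $\bP(V_i)$. The first lemma is classical.

\begin{lemma}\label{transitive}
If $S^2V$ is irreducible, then $G$ is transitive. If $G$ is transitive, then its derived group is $\SL(V)$ or the symplectic group of a nondegenerate alternating form on $V$.
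\end{lemma}

\begin{proof}
If $S^2V$ is irreducible, then so is $V$. The quadrics containing $O_1$ form a proper subrepresentation of $S^2V^*$, which must be zero. By a theorem of Kostant, $O_1$ is an intersection of quadrics (see \cite{Lic}). Hence $O_1=\bP(V)$. The second assertion is the classification of semisimple groups acting transitively on a projective space; see \cite{Dmz}.
\end{proof}

\begin{lemma}\label{excess}
Let $\lambda:\bC^*\to G$ be a cocharacter whose weights on $V$ are exactly $1$ and $0$, with weight spaces $V^+$ and $V^0$. If $G$ is not transitive, then for some $i$ the set $O_i\cap\bP(V^+)$ is nonempty and
$$\dim\big(O_i\cap\bP(V^+)\big)>\dim O_i-\dim V^0 .$$
\end{lemma}

\begin{proof}
Choose a maximal torus containing the image of $\lambda$, and a Borel subgroup $B$ containing this torus for which $\lambda$ is dominant. Let $v_i\in V_i$ be a highest weight vector, so that $O_i=G\cdot[v_i]$. Write $\g=\g_{-1}\oplus\g_0\oplus\g_1$ for the weight decomposition under $\lambda$.

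If $V_i\not\subseteq V^0$, then $v_i\in V^+$. The affine tangent space of $O_i$ at $[v_i]$ is then
$$\g v_i=\g_0v_i\oplus\g_{-1}v_i,\qquad v_i\in\g_0v_i\subseteq V^+,\qquad\g_{-1}v_i\subseteq V^0 .$$
The orbit of $[v_i]$ under the centralizer of $\lambda$ lies in $O_i\cap\bP(V^+)$ and has dimension $\dim O_i-\dim\g_{-1}v_i$. So it is enough to find $i$ with $V_i\not\subseteq V^0$ and $\g_{-1}v_i\neq V^0$.

We may assume that $V_1\not\subseteq V^0$ and $\g_{-1}v_1=V^0$. Then $V^0\subseteq V_1$. If $l\geq2$, it follows that $V_2\subseteq V^+$ and $\g_{-1}v_2=0$, and we take $i=2$.

Suppose that $l=1$. A lowest weight vector of $V$ lies in $V^0$, and hence in the $B$-stable subspace $\g v_1$. This vector generates $V$ as a $B$-module, so $\g v_1=V$. Thus $O_1$ is both open and closed in $\bP(V)$, and $G$ is transitive, which was excluded.
\end{proof}

\section{Sections of $S^2\sA$}\label{sec:sections}

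We first deal with manifolds that are not uniruled. For such a manifold, $K_X$ is pseudoeffective \cite{BDPP}, and every subsheaf $\sD\subseteq T_X$ satisfies $c_1(\sD)\cdot c_1(\sL)^{n-1}\leq0$ \cite[Corollary 8.6]{Miy}. We also use a splitting theorem of Loray, Pereira and Touzet, which rests on \cite{Dem}.

\begin{thm}[{\cite[Section 5]{LPT}}]\label{lpt}
Assume that $K_X$ is pseudoeffective. Then every saturated subsheaf $\sD\subseteq T_X$ with $c_1(\sD)=0$ in $H^2(X,\mathbb R)$ is a direct summand of $T_X$.
\end{thm}

\begin{prop}\label{nonuniruled}
If $X$ is not uniruled, then $H^0(X,S^2\sA)=\bC e^2$.
\end{prop}

\begin{proof}
Let $\tau\in H^0(X,S^2\sA)$. We claim that its image $\bar\tau\in H^0(X,S^2T_X)$ is zero.

Suppose not, and let $\sD\neq0$ be the saturation of the image of $\bar\tau:\Omega_X\to T_X$. Outside a set of codimension at least two, $\sD$ is a subbundle. There the symmetric map $\bar\tau$ factors through a map $b:\sD^*\to\sD$, which is generically an isomorphism. So $\det b$ extends to a nonzero section of $(\det\sD)^{\otimes2}$ on $X$. This line bundle has nonpositive degree. Hence $\det b$ vanishes nowhere, and $c_1(\sD)=0$.

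By Theorem~\ref{lpt}, we can write $T_X=\sD\oplus\sD'$. In particular $\sD$ is a subbundle and $b$ is an isomorphism on all of $X$. The composition
$$\sD\xrightarrow{\ b^{-1}\ }\sD^*\subseteq\Omega_X\subseteq\sA^*\xrightarrow{\ \tau\ }\sA$$
lifts the inclusion of $\sD$ in $T_X$. So the component of $\alpha$ in $H^1(X,\sD^*)$ vanishes, and $\alpha\in H^1(X,\sD'^*)$. As $\sD'$ has rank less than $n$, we get $\alpha^n=0$. This contradicts the ampleness of $\sL$ and proves the claim.

The exact sequence $0\to\sA\xrightarrow{\cdot e}S^2\sA\to S^2T_X\to0$ now gives $\tau=e\cdot u$ with $u\in H^0(X,\sA)$. The claim applied to $u^2$ yields $\varrho(u)=0$. Hence $u\in\bC e$.
\end{proof}

\begin{prop}\label{fibration}
Assume that $S^2\sA$ has an endomorphism $p$ with $p(e^2)\notin\bC e^2$. Then some dense open subset $X^\circ\subseteq X$ is a $\bP^r$-bundle $\pi:X^\circ\to Y^\circ$ over a smooth variety, with $r\geq1$.
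\end{prop}

\begin{proof}
By Proposition~\ref{nonuniruled}, $X$ is uniruled. Set $\tau=p(e^2)$, and let $\sD$ be the image of
$$\sA^*\xrightarrow{\ \tau\ }\sA\xrightarrow{\ \varrho\ }T_X .$$
If $\sD$ were zero, the symmetric tensor $\tau$ would be a section of $\sO_Xe^2$. So $\sD\neq0$.

Let $f$ be a general member of a minimal covering family. By Lemma~\ref{splitting}, the subbundle $S^2(f^*\sA^+)$ of $f^*S^2\sA$ is a sum of copies of $\sO(2)$, and the quotient is a sum of line bundles of degree at most $1$. Hence $f^*p$ preserves $S^2(f^*\sA^+)$. This subbundle contains $f^*e^2$, so it contains $f^*\tau$. It follows that $f^*\sD$ maps into $f^*T_X^+$, and Proposition~\ref{bundle} applies.
\end{proof}

\begin{thm}\label{intransitive}
Let $G\subseteq\GL(V)$ be connected, reductive and not transitive. If $\sA$ admits a $G$-structure, then $X\simeq\bP^n$.
\end{thm}

\begin{proof}
Let $P$ be a $G$-structure. Lemma~\ref{transitive}, Corollary~\ref{newsection} and Proposition~\ref{fibration} provide a $\bP^r$-bundle $\pi:X^\circ\to Y^\circ$ with $r\geq1$. Set $m=\dim Y^\circ=n-r$. If $m=0$, then $X=X^\circ\simeq\bP^n$. We assume that $m>0$ and derive a contradiction.

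Let $\sA^+=\varrho^{-1}(T_{X^\circ/Y^\circ})$, a subbundle of $\sA|_{X^\circ}$ of rank $r+1$. For each of the orbits $O_i$ of Section~\ref{sec:orbits}, consider the closed subset
$$\Sigma_i=(P\times^GO_i)\cap\bP(\sA^+)\subseteq\bP(\sA|_{X^\circ}).$$

Let $x\in X^\circ$, and let $\ell$ be a line through $x$ in a fiber of $\pi$. The fiber has trivial normal bundle, so $\ell$ is standard. By Lemma~\ref{splitting},
$$\sA|_\ell\simeq\sO(1)^{\oplus r+1}\oplus\sO^{\oplus m},$$
with first summand $\sA^+|_\ell$. As in \cite{HM}, we apply Grothendieck's theorem \cite{Gro}: the bundle $P|_\ell$ is induced from $\sO(1)$ by a cocharacter $\lambda$ of $G$. The weights of $\lambda$ on $V$ are therefore $1$ and $0$. Moreover $\dim V^0=m$, and a suitable frame in $P_x$ identifies $V^+$ with $\sA^+_x$. By Lemma~\ref{excess}, for some $i$ the fiber of $\Sigma_i$ over $x$ is nonempty and has dimension at least
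$$\delta_i=\max\{0,\ \dim O_i-m+1\}.$$
For fixed $i$ this is a closed condition on $x$, since $\Sigma_i\to X^\circ$ is proper. As $X^\circ$ is irreducible, a single index $i$ works for all $x$. We fix it and write $O$, $\Sigma$, $\delta$ for $O_i$, $\Sigma_i$, $\delta_i$.

Let $F\simeq\bP^r$ be any fiber of $\pi$. The bundle $\sA^+|_F$ is the Atiyah algebra of $\sL|_F$. So the Euler sequence identifies $\bP(\sA^+|_F)$ with $\bP^r\times\bP^r$, and the section $[e]$ with the diagonal $\Delta$. The part of $\Sigma$ lying over $F$ has an irreducible component $\Sigma'$ of dimension at least $r+\delta$.

The class of $\Delta$ is $\sum_jh_1^jh_2^{r-j}$, where $h_1$ and $h_2$ are the two hyperplane classes. It has positive degree on every $r$-dimensional subvariety, so $\Sigma'\cap\Delta\neq\emptyset$. Since $\Delta$ has codimension $r$ in a smooth variety, $\dim(\Sigma'\cap\Delta)\geq\delta$. In other words, $X_O\cap F$ is nonempty and has dimension at least $\delta$.

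This holds for every fiber $F$. Hence $\dim X_O\geq m+\delta>\dim O$, which contradicts Theorem~\ref{dimension}.
\end{proof}

\begin{cor}\label{indecomposable}
If $X\not\simeq\bP^n$, then $\sA$ is indecomposable.
\end{cor}

\begin{proof}
Apply Theorem~\ref{intransitive} to the groups $\GL_a\times\GL_{n+1-a}$ with $1\leq a\leq n$.
\end{proof}

\begin{rem}
It is not enough to assume that $\sL$ is nef and big. Take polarized manifolds $(Y_1,\sL_1)$ and $(Y_2,\sL_2)$ of positive dimension. Let $X=\bP(\sL_1^{-1}\boxplus\sL_2^{-1})\to Y_1\times Y_2$ and $\sL=\sO_X(1)$. Then $\sL$ is nef and big. The space $U$ is open in the product of the total spaces of the $\sL_i^{-1}$, and $\bC^*$ acts diagonally. So $\sA$ is a direct sum.
\end{rem}

\section{Proofs of Theorems~\ref{main} and~\ref{cones}}\label{sec:proof}

The symplectic group remains to be treated. We shall use the following remark twice. The characteristic polynomial of an endomorphism of a vector bundle on $X$ has constant coefficients, so the bundle is the direct sum of the generalized eigenspaces. Thus every endomorphism of an indecomposable bundle is the sum of a scalar and a nilpotent endomorphism.

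\begin{prop}\label{contact}
Assume that $n=2k+1\geq3$ and $X\not\simeq\bP^n$. Let $\omega:\wedge^2\sA\to\sM$ be a nondegenerate form with values in a line bundle. Then $\theta=\omega(e,\cdot)\in H^0(X,\Omega_X\otimes\sM)$ is a contact structure, and $c_1(X)$ is a positive multiple of $c_1(\sL)$.
\end{prop}

\begin{proof}
Nondegeneracy shows that $\theta$ vanishes nowhere and that $\det T_X\simeq\det\sA\simeq\sM^{k+1}$.

Cover $X$ by open sets on which $\sM$ and $\sL$ have generators $m_i$ and $z_i$. We view $z_i$ as a function on $U$, linear along the fibers of $q$. Write $\omega=\omega_i\otimes m_i$ and $\theta=\theta_i\otimes m_i$, so that $\omega_i=g_{ij}\omega_j$ and $\theta_i=g_{ij}\theta_j$ with $g_{ij}=m_j/m_i$. Sections of $\wedge^\bullet\sA^*$ are invariant differential forms on $U$, and so they can be differentiated.

Since $\dim U\geq4$, the Lefschetz decomposition gives a unique section $\eta_i$ of $\sA^*$ such that $d\omega_i-\eta_i\wedge\omega_i$ is primitive with respect to $\omega_i$. Multiplying $\omega_i$ by a unit does not change the primitive forms. Therefore
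$$\eta_i-\eta_j=d\log g_{ij}.$$
In particular the functions $-\eta_i(e)$ glue to a function on $X$, which is a constant $\kappa$. The forms $\eta_i+\kappa\,d\log z_i$ are invariant and vanish on $e$, so they are local $1$-forms on $X$. Their differences are $d\log(m_j/m_i)-\kappa\,d\log(z_j/z_i)$. We conclude that
\begin{equation}\label{proportional}
c_1(\sM)=\kappa\,c_1(\sL)\quad\text{in }H^1(X,\Omega_X).
\end{equation}
Both Chern classes are rational, so $\kappa\in\mathbb Q$.

We show that $\kappa>0$. If $\kappa<0$, then $\sM^{-1}$ is ample, and the existence of $\theta$ contradicts the Akizuki--Nakano vanishing theorem. If $\kappa=0$, then $K_X$ is numerically trivial and $c_1(\ker\theta)=0$. Theorem~\ref{lpt} gives $T_X=\ker\theta\oplus\sD'$ for a line bundle $\sD'$. The form $\omega$ is nondegenerate on the rank two bundle $\sB=\varrho^{-1}(\sD')$. Hence $\sA=\sB\oplus\sB^\perp$, contradicting Corollary~\ref{indecomposable}. So $\kappa>0$, and $c_1(X)=(k+1)\kappa\,c_1(\sL)$ by \eqref{proportional}.

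Now set $\omega_i'=d\theta_i-\eta_i\wedge\theta_i$. We have $\omega_i'=g_{ij}\omega_j'$, so these forms define a map $\omega':\wedge^2\sA\to\sM$. It satisfies $\omega'(e,\cdot)=\kappa\theta$. Define an endomorphism $\varphi$ of $\sA$ by $\omega'(u,v)=\omega(\varphi u,v)$. Then $\varphi(e)=\kappa e$. Since $\sA$ is indecomposable, $\kappa$ is the only eigenvalue of $\varphi$. So $\varphi$ is invertible, and $\omega'$ is nondegenerate.

Finally, $(d\theta_i)^{k+1}=0$ because $\theta_i$ is a form on $X$. Thus
$$(\omega_i')^{k+1}=-(k+1)\,\eta_i\wedge\theta_i\wedge(d\theta_i)^k,$$
and $\theta_i\wedge(d\theta_i)^k$ vanishes nowhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may work with $\sA$ in place of $J^1\sL$.

On $\bP^n$ we have $\sA\simeq\sO(1)^{\oplus n+1}$, which reduces to the scalars. In case (2) we may assume that $n\geq3$. The contact line bundle $\sM$ is a root of $\det T_X$, so $\sA\simeq\sA_\sM$. The symplectization of the contact structure is a symplectic form of weight one on the punctured total space of $\sM^{-1}$ (see \cite{Bea}). It gives a $\GSp_{n+1}$-structure on $\sA_\sM$, and this structure is special.

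Conversely, let $\sA$ have a special $G$-structure $P$, and let $G^\circ$ be the identity component of $G$. Assume first that $G=G^\circ$ and $X\not\simeq\bP^n$. By Theorem~\ref{intransitive}, $G$ is transitive. By Lemma~\ref{transitive}, its derived group is $\Symp_{n+1}$, with $n\geq3$ since $G\not\supseteq\SL(V)$. So $G$ lies in the normalizer $\GSp_{n+1}$ of this group. Proposition~\ref{contact} now shows that we are in case (2).

In general, let $X'$ be a connected component of $P/G^\circ$. It is a finite \'etale cover of $X$. The pullback of $\sA$ to $X'$ is the Atiyah algebra of the pullback of $\sL$, and it has a special $G^\circ$-structure. By the connected case, $X'$ is Fano. Then $X$ is Fano, hence simply connected, and $X'=X$. So the connected case applies to $X$ itself. If $X\not\simeq\bP^n$, then $G$ contains and normalizes the derived group $\Symp_{n+1}$ of $G^\circ$. This gives the last assertion.
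\end{proof}

The next proof uses two known devices. The first is a variant of the fact that indecomposable graded modules stay indecomposable when the grading is forgotten \cite{GG}. The second is Bogomolov's method of reducing a structure group by means of a tensor \cite{Bog}.

\begin{proof}[Proof of Theorem~\ref{cones}]
The implication (3)$\Rightarrow$(1) follows from Theorem~\ref{main}, since $T_U\simeq q^*\sA$.

Assume (1), with group $G$. We may take the neighborhood to be a punctured disc bundle $U'\subset U$. The image $\bar G$ of $G$ in $\PGL(V)$ is a proper reductive subgroup, so $\PGL(V)/\bar G$ is affine of positive dimension. Its ring of functions yields a nontrivial irreducible representation $W$ of $\PGL(V)$ with a nonzero $G$-fixed vector. In particular, $W$ is reducible under $G$. Set $\sW=W(\sA)$. Then $q^*\sW|_{U'}$ has a holomorphic idempotent endomorphism $\varepsilon\neq0,1$. Its Laurent expansion along the fibers of $q$ reads
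$$\varepsilon=\sum_m\varepsilon_m,\qquad\varepsilon_m\in H^0(X,\sW^*\otimes\sW\otimes\sL^m),$$
and $\varepsilon_m=0$ for $m\ll0$ because $\sL$ is ample.

Suppose that $\sW$ is indecomposable. Write $\varepsilon_0=c+\nu$ with $c\in\bC$ and $\nu$ nilpotent. For $j\geq1$, the term of degree zero in $(\varepsilon-c)^j$ is a finite sum of products of $\nu$ and of the $\varepsilon_m$ with $m\neq0$. Each product either equals $\nu^j$ or has a factor $\varepsilon_m$ with $m<0$. The determinant of such a factor is a section of a negative power of $\sL$, so it is zero. Each product is thus a noninvertible endomorphism of $\sW$, hence nilpotent, and has trace zero.

The function $\tr\big((\varepsilon-c)^j\big)$ is constant, as $\varepsilon$ is idempotent. So it equals its term of degree zero, and vanishes for every $j\geq1$. This makes $\varepsilon-c$ nilpotent, although $\varepsilon$ has two distinct eigenvalues. We conclude that $\sW\simeq W^*(J^1\sL)$ is decomposable, which proves (2).

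Assume (2). Then for some irreducible $W$, the bundle $W(J^1\sL)$ has an idempotent endomorphism other than $0$ and $1$. It defines an equivariant morphism from the frame bundle of $J^1\sL$ to $\End(W)$. Let $\Phi$ be the closure of the image. It consists of idempotents of a fixed rank, strictly between $0$ and $\dim W$. Every invariant regular function on $\Phi$ descends to a function on $X$, and so it is constant.

By Luna's slice theorem \cite{Lun}, $\Phi$ has an equivariant morphism onto its unique closed orbit $\GL(V)/G$, and $G$ is reductive. Composing, we obtain a $G$-structure on $J^1\sL$. The group $G$ commutes with a nontrivial idempotent of $W$, whereas $\SL(V)$ acts irreducibly on $W$. So this structure is special, and Theorem~\ref{main} gives (3).
\end{proof}

\end{document}
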